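\documentclass[oneside]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{THM}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cD}{\mathcal D}

\begin{document}

\title{Partitions, Punctures and Fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We answer the three questions of Bogomolov, Pirutka and Silberstein on families of
disjoint curves in the affine plane. Over a countable algebraically closed field the
plane can be partitioned into smooth rational curves of growing degree, and also into
smooth curves of growing degree which meet any given curve in boundedly many points.
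Using flat divisors we then show that a bound on the number of punctures does force a
fibration. This is effective on surfaces in every characteristic, and over $\C$ it
extends to all dimensions.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and Statement of Results}

Let $k$ be an algebraically closed field. A \emph{curve} in a surface will be a closed,
reduced and irreducible curve. The \emph{punctures} of a curve are the points which
must be added to its normalization to make it complete. By a \emph{partition} of
$\A^2_k$ we mean a family of pairwise disjoint curves covering all the $k$-points. We
call a partition \emph{wild} if every nonconstant rational function is constant on only
finitely many of its members. Since the components of the level sets of a rational
function have bounded degree, a partition whose degrees tend to infinity is wild.

On a projective variety there are no such families: sufficiently many pairwise disjoint
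hypersurfaces always lie in the fibers of a morphism to a curve. Results of this kind
are due to Vistoli (unpublished), Totaro \cite{Totaro}, Pereira \cite{Pereira}, and
Bogomolov, Pirutka and Silberstein \cite{BPS}. The last three authors proved the same
for uncountable families on any normal variety. They also discovered that $\A^2_k$ has a
wild partition whenever $k$ is countable, and they left three questions open
\cite[Section 3]{BPS}.
\begin{enumerate}
\item Can all the members of a wild partition be smooth?
\item Must their geometric genus be unbounded, or can they all be rational?
\item Must there be a divisor whose set-theoretic intersections with the members have
unbounded cardinality?
\end{enumerate}

Our first result settles (1) and (2).

\begin{THM}\label{T:rational}
If $k$ is countable then $\A^2_k$ has a partition into smooth rational curves whose
degrees tend to infinity.
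\end{THM}

The answer to (3) is negative.

\begin{THM}\label{T:bounded}
If $k$ is countable then $\A^2_k$ has a partition $\{D_i\}$ into smooth curves whose
degrees tend to infinity, such that for every curve $C\subset\A^2_k$
\[
 \sup\{\,\#(C\cap D_i)\ :\ D_i\neq C\,\}<\infty .
\]
\end{THM}

Both theorems hold in every characteristic. In characteristic zero no single partition
has the properties of both, see Proposition \ref{P:nine}.

Thus smoothness, a bound on the genus, or a bound on intersections does not restore the
projective theorem. A bound on the number of punctures does. This follows from a
statement about arbitrary arrangements of curves, in which degrees, genera and orders of
contact play no role.

\begin{THM}\label{T:surface}
Let $X$ be a smooth projective surface over $k$ with Picard number $\rho$, and let
$s\ge1$ be an integer. Let $C_1,\dots,C_N$ be distinct curves on $X$, and let $\Sigma$
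be the set of points lying on at least two of them. Suppose that the normalization of
each $C_i$ has at most $s$ points over $\Sigma$, and that
\[
 N\ \ge\ 2\cdot4^s\,(\rho+2s^2+s).
\]
Then there is a morphism $f:X\setminus\Sigma\to\Gamma$ to a smooth projective curve,
with irreducible general fiber, which is constant on every $C_i\setminus\Sigma$.
Moreover at least $N-\rho-2s^2+1$ fibers of $f$ are nonempty unions of curves
$C_i\setminus\Sigma$.
\end{THM}

It follows that on a smooth quasi-projective surface any infinite family of disjoint
curves with boundedly many punctures is fibered (Corollary \ref{C:open}). In
particular, the number of punctures tends to infinity in every wild partition.

For lines in the plane, much better bounds come from Deza's sunflower theorem
\cite{Deza} and, over $\R$, from Beck's theorem \cite{Beck}. These do not apply to
curves of unrestricted degree. We do not know whether the exponential dependence on
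$s$ is necessary.

In higher dimensions the number of punctures is replaced by the \emph{toric rank} $t(D)$
of a complex variety $D$, see Definition \ref{D:toric}. It vanishes when $D$ is
complete, it equals $s-1$ for a curve with $s\ge1$ punctures, and it is at most the
first Betti number of a resolution of $D$.

\begin{THM}\label{T:higher}
Let $U$ be a smooth quasi-projective complex variety of dimension at least two, and let
$\{D_i\}$ be an infinite family of pairwise disjoint irreducible hypersurfaces of $U$
with $\sup_i t(D_i)<\infty$. Then there is a nonconstant morphism $f:U\to\Gamma$ to a
smooth projective curve, with irreducible general fiber, which is constant on every
$D_i$. All but finitely many $D_i$ are entire fibers of $f$.
\end{THM}

As an application, an automorphism of $U$ which moves a hypersurface off itself at
every iterate preserves a fibration (Corollary \ref{C:auto}).

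\section{Partitions of the affine plane}\label{S:partitions}

In the proofs of Theorems \ref{T:rational} and \ref{T:bounded} we fix an enumeration of
$\A^2(k)$. As in \cite{BPS} the curves are produced recursively, each stage covering
the first point not yet covered.

\subsection{Proof of Theorem \ref{T:rational}}
The idea is to contract the curves already chosen by a birational morphism to $\PP^2$,
and to choose the next curves among the preimages of lines.

Consider pairs $(\cD,\varphi)$ of the following kind. The first entry $\cD$ is a finite
set of pairwise disjoint smooth rational curves in $\A^2$, with complement $U$. The
second is a morphism $\varphi=(f_0:f_1:f_2):\A^2\to\PP^2$ given by polynomials without
common zero. We call $d=\max\deg f_i$ the degree of the pair, and we say that the pair
is \emph{admissible} if
\begin{enumerate}
\item[(a)] $\varphi|_U$ is an open immersion;
\item[(b)] $Z=\PP^2\setminus\varphi(U)$ contains three distinct lines
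$\Lambda_1,\Lambda_2,\Lambda_3$;
\item[(c)] $\varphi$ maps each member of $\cD$ to a point of $Z$.
\end{enumerate}
The lines $\{x=0\}$ and $\{x=1\}$, together with $\varphi=(1:x:x(x-1)y)$, form an
admissible pair of degree $3$.

\begin{lemma}\label{L:triangle}
Let $(\cD,\varphi)$ be admissible of degree $d$ and let $P\in U$. There is an admissible
pair $(\cD',\varphi')$ of degree $2d$ such that $\cD'$ is obtained by adding to $\cD$
three curves of degree $d$, one of them through $P$.
\end{lemma}

\begin{proof}
Choose a point $z$ on the line at infinity of $\A^2$ at which the homogeneous parts of
degree $d$ of the $f_i$ do not all vanish. Then $\varphi$ is regular at $z$. Put
$o=\varphi(z)$. If $\ell$ is a linear form with $\ell(o)\ne0$, the polynomial
$\ell(f_0,f_1,f_2)$ has degree exactly $d$. Moreover $o\in Z$. Otherwise
$(\varphi|_U)^{-1}\circ\varphi$ would be regular at $z$ with value in $U$, although it
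is the identity.

Let $\Theta\subset Z$ be the finite set formed by $o$, the images of the members of
$\cD$, and the points $\Lambda_i\cap\Lambda_j$ with $i\neq j$. Take a line $L_3$ through
$\varphi(P)$ which avoids $\Theta$, and put $q_1=L_3\cap\Lambda_1$ and
$q_2=L_3\cap\Lambda_2$. These two points are distinct and do not lie on $\Lambda_3$.
Hence, as $q_3$ runs through $\Lambda_3$, each of the lines
$L_2=\overline{q_1q_3}$ and $L_1=\overline{q_2q_3}$ runs through a whole pencil. For
general $q_3$ the lines $L_1,L_2,L_3$ therefore form a triangle whose vertices lie in
$Z$, and whose sides avoid $\Theta$ and are not contained in $Z$.

Let $\ell_i$ be an equation of $L_i$ and put $g_i=\ell_i(f_0,f_1,f_2)$. By (c) the
scheme $\{g_i=0\}$ lies in $U$. By (a) it is isomorphic to $L_i\cap\varphi(U)$. So it is
a smooth rational curve of degree $d$, disjoint from the members of $\cD$. The three new
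curves are pairwise disjoint because the vertices of the triangle lie in $Z$, and
$g_3(P)=0$. Add them to $\cD$ and set
\[
 \varphi'=(g_2g_3:g_1g_3:g_1g_2).
\]
These polynomials have degree $2d$ and no common zero.

We have $\varphi'=\sigma\circ\varphi$, where
$\sigma=(\ell_2\ell_3:\ell_1\ell_3:\ell_1\ell_2)$ maps the complement of
$L_1\cup L_2\cup L_3$ isomorphically onto the complement of the coordinate triangle.
This gives (a) and (b) for the new pair. The three new curves are mapped to the vertices
of the coordinate triangle. The old curves are mapped into $\sigma(\Theta)$, which
misses the image of the new open set because $\sigma$ is injective off the $L_i$. This
gives (c).
\end{proof}

Apply the lemma repeatedly, always to the first point of $U$. The resulting curves form
a partition of $\A^2$. Apart from the two initial lines there are exactly three of them
in each degree $3\cdot2^n$, $n\ge0$, and no others. \qed

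\subsection{Proof of Theorem \ref{T:bounded}}
Over a countable field there are functions on the plane which are polynomial on every
line without being polynomials, see \cite{Palais}. We adapt this classical construction
so that the function is regular on every curve, and its level sets are disjoint unions
of smooth curves.

Consider pairs $(F,W)$, where $F$ is a polynomial and $W=\{w=0\}$ is a nonempty reduced
divisor such that \emph{$dF$ vanishes at no point of $W$}. Denote by $\cD(F,W)$ the set
of components of $W$ on which $F$ is constant. These components are smooth and pairwise
disjoint, since the level sets of $F$ are smooth along $W$. We will modify $F$ only to
polynomials
\[
 F'=F+Gw^2 ,
\]
so that $F'=F$ and $dF'=dF$ at every point of $W$.

\begin{lemma}\label{L:addcurve}
Let $C$ be a curve not contained in $W$. For a general $G$ of degree $1$, the form $dF'$
has no zero on $W\cup C$, and $\cD(F',W\cup C)=\cD(F,W)$.
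\end{lemma}

\begin{proof}
For each $x\notin W$, the equation $dF'(x)=0$ imposes two independent affine conditions
on $G$. As $C\setminus W$ has dimension one, a general $G$ satisfies it at no point of
$C\setminus W$. A general $G$ also makes $F'$ take different values at two given points
of $C\setminus W$.
\end{proof}

\begin{lemma}\label{L:addpoint}
Let $P\in W$ be a point lying on no member of $\cD(F,W)$. For $m$ large and a general
$G$ of degree $m$, there is a curve $D\not\subset W$ through $P$, of degree at least $m$,
such that $dF'$ has no zero on $W\cup D$ and
\[
 \cD(F',W\cup D)=\cD(F,W)\cup\{D\}.
\]
\end{lemma}

\begin{proof}
Put $c=F(P)$. Let $h$ be the product of the equations of the components of $W$ on which
$F\equiv c$, with $h=1$ if there are none. Write $F-c=ha$ and $u=w^2/h$. Then $u$ is a
polynomial with zero set $W$, and
\[
 F'-c=hg,\qquad g=a+Gu .
\]
Since $h(P)\neq0$ we have $g(P)=0$.

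The polynomial $a$ has no zero on $\{h=0\}$, because $dF=a\,dh$ there. It does not
vanish identically on any other component of $W$, by the definition of $h$. As $g=a$ on
$W$, no component of $W$ lies in $\{g=0\}$.

Embed $\A^2\setminus W$ in an affine space by means of $a/u$ and the nonconstant
monomials of degree at most $m$. On $\A^2\setminus W$ the equation $g=0$ reads
$a/u+G=0$, so it defines a general hyperplane section. By Bertini's theorems, valid in
any characteristic \cite[Th\'eor\`eme 6.3]{Jouanolou}, this section is a smooth
irreducible curve. Hence $g$ is irreducible. It defines a curve $D$ whose degree is
$m+\deg u$ when $m$ is large. Finally $F'\equiv c$ on $D$, and $dF'=h\,dg\ne0$ on
$D\setminus W$.
\end{proof}

Enumerate the curves of $\A^2$ as $C_1,C_2,\dots$, and start from $F=x$, $W=\{y=0\}$.
At stage $n$ let $P$ be the first point lying on no member of $\cD(F,W)$. Use Lemma
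\ref{L:addcurve}, if necessary, to make $C_n$ and a line through $P$ components of $W$.
Then apply Lemma \ref{L:addpoint} to $P$ with $m\ge n$, and call the new curve $D_n$.
The curves $D_n$ are smooth, they form a partition of $\A^2$, and $\deg D_n\ge n$.

Now let $C$ be any curve. If $C$ belongs to the partition, it is disjoint from the other
members. Suppose it does not. From some stage on $C$ is a component of $W$, and $F|_C$
is one and the same nonconstant regular function $f_C$. For each $i$, at a sufficiently
late stage $F$ is constant on $D_i$. So $C\cap D_i$ lies in a single fiber of $f_C$, and
$\#(C\cap D_i)\le\deg f_C$ for all $i$. \qed

\subsection{Genus versus intersections}
The next proposition shows that, in characteristic zero, question (3) has a positive
answer for partitions into smooth curves of bounded genus. One can even use the same
divisor for all such partitions.

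\begin{prop}\label{P:nine}
Assume that $k$ has characteristic zero. Let $D\subset\A^2$ be a smooth curve of degree
$e$ and genus $\gamma$ which meets each of the nine lines
\[
 \{\ell=c\},\qquad \ell\in\{x,\,y,\,x+y\},\quad c\in\{0,1,2\},
\]
in at most $b$ points. Then $e\le 9b+6\gamma-6$.
\end{prop}

\begin{proof}
The line at infinity cuts a divisor of degree $e$ on the smooth completion of $D$. For
one of the three forms $\ell$, the part of this divisor lying over the point at infinity
of $\{\ell=0\}$ has degree at most $e/3$. Then $\ell|_D$ has degree $n\ge2e/3$, and it is
finite at no more than $e/3$ punctures. Its fibers over $0,1,2$ thus contain at most
$3b+e/3$ points in all. The Riemann--Hurwitz formula gives
\[
 2\gamma-2\ \ge\ -2n+3n-(3b+e/3)\ \ge\ e/3-3b. \qedhere
\]
\end{proof}

\section{Flat divisors on projective varieties}\label{S:flat}

We call a divisor with rational or real coefficients on a smooth projective variety
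\emph{flat} if it is numerically trivial. For rational divisors over $\C$ this means
that some multiple has a unitary flat line bundle, as in \cite{Pereira}. If the Picard
number is $\rho$, the flat combinations of $N$ given prime divisors form a space of
dimension at least $N-\rho$.

\subsection{Flat divisors with disjoint supports}
In this subsection $Y$ is a smooth projective surface over $k$. A \emph{fibration} of
$Y$ is a morphism $f:Y\to\Gamma$ onto a smooth projective curve with
$f_*\mathcal O_Y=\mathcal O_\Gamma$. Its general fiber is irreducible. We use two
standard facts.
\begin{itemize}
\item By the Hodge index theorem, two nonzero nef classes with product zero are
proportional and have square zero.
\item By Zariski's lemma, a flat $\Q$-divisor supported in fibers of $f$ is the pull-back
of a $\Q$-divisor of degree zero on $\Gamma$.
\end{itemize}

The following is a version of \cite[Theorem 2.1]{Totaro}; compare also
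\cite[Section 6]{Pereira} and \cite[Section 2]{BPS}. We include Totaro's argument, in
the form we need.

\begin{prop}\label{P:key}
Let $a$ and $b$ be nonzero flat $\Q$-divisors on $Y$ with disjoint supports. There is a
fibration $f:Y\to\Gamma$ such that $b$, and every flat $\Q$-divisor with support
disjoint from that of $b$, is the pull-back of a $\Q$-divisor of degree zero on $\Gamma$.
\end{prop}

\begin{proof}
Write $a=a_+-a_-$ with $a_\pm$ effective and without common components. Both parts are
nonzero, as one sees by intersecting with an ample divisor. They are numerically
equivalent, hence nef. The same applies to $b=b_+-b_-$. From $a_+\cdot b_+=0$ we get
$a_+\cdot a_-=a_+^2=0$. So $a_+$ and $a_-$ have disjoint supports.

Let $Z$ be the normalization of the support of $b_+$, and consider the restriction map
$r:\operatorname{Pic}^0(Y)_{\rm red}\to\operatorname{Pic}^0(Z)$.

Suppose that $\ker r$ is finite. A positive multiple of $a$ defines a point of
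$\operatorname{Pic}^0(Y)$, and this point lies in $\ker r$. So it is torsion. Thus $ma_+$
and $ma_-$ are linearly equivalent for some $m>0$, and they define a morphism
$Y\to\PP^1$. This morphism contracts the components of $b_+$, which miss $a_+$.

Suppose that $\ker r$ is infinite. By duality, the Jacobians of the components of $Z$
generate a proper abelian subvariety $A$ of $\operatorname{Alb}(Y)$. The morphism
$g:Y\to\operatorname{Alb}(Y)/A$ is nonconstant and contracts the components of $b_+$.
For $H$ ample, $g^*H$ is a nonzero nef class orthogonal to $b_+$. Hence $(g^*H)^2=0$, and
the image of $g$ is a curve.

In both cases Stein factorization gives a fibration $f$ for which $b_+$ is vertical. So
$b_+$ is numerically a positive multiple of a fiber. Any curve orthogonal to $b_+$ is
therefore vertical. This applies to the components of $b_-$, since $b_+$ is nef and
$b_+\cdot b_-=b_+^2=0$. It also applies to all curves disjoint from $b_+$. Zariski's
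lemma concludes the proof.
\end{proof}

\subsection{Logarithmic forms and the toric rank}
Now let $X$ be a smooth complex projective variety, and let $a=\sum a_iE_i$ be a flat
$\R$-divisor. Its class in $H^2(X,\R)$ vanishes. By the $\partial\bar\partial$-lemma there
is a real function $u_a$ on the complement of the support of $a$ such that, locally on
$X$,
\[
 u_a=\sum a_i\log|z_i|+(\text{a pluriharmonic function}),
\]
where $z_i$ is a local equation of $E_i$. This function is unique up to an additive
constant. The closed rational $1$-form
\[
 \omega_a=2\,\partial u_a
\]
has simple poles with residue $a_i$ along $E_i$, and it depends linearly on $a$. For
integral $a$ with unitary flat line bundle, it is the canonical form of
\cite[Section 3]{Pereira}. It is shown there that this form vanishes on compact
hypersurfaces disjoint from $a$. The same reasoning gives the following.

\begin{lemma}\label{L:vanish}
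Let $\nu:V\to X$ be a morphism from a smooth projective variety whose image lies in no
$E_i$. If $\nu^*a=0$ as a divisor, then $\nu^*\omega_a=0$.
\end{lemma}

\begin{proof}
Since $\nu^*a=0$, the function $u_a\circ\nu$ extends to a pluriharmonic function on all
of $V$. By the maximum principle it is constant.
\end{proof}

\begin{definition}\label{D:toric}
Let $D$ be an irreducible complex quasi-projective variety. Choose a resolution
$D'\to D$ and a smooth projective compactification $V$ of $D'$ whose boundary is a
divisor. The \emph{toric rank} $t(D)$ is the dimension of the space of flat
$\R$-divisors of $V$ supported on $V\setminus D'$.
\end{definition}

This number is the dimension of the toric part of the quasi-Albanese variety of $D'$.
It does not depend on the choices, and it is at most $b_1(D')$.

\section{Arrangements of curves with few branches}\label{S:surface}

To prove Theorem \ref{T:surface} we will separate the curves by blowing up, and then
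look for two flat divisors with disjoint supports. The number of blow-ups cannot be
controlled, but the exceptional curves form a forest, and a forest can be cut into light
pieces by deleting few vertices. The use of null vectors vanishing on a separating set
is borrowed from the theory of the Colin de Verdi\`ere invariant, see \cite{Holst}.

\subsection{Two subfamilies which do not touch}

\begin{lemma}\label{L:forest}
Let $T$ be a finite forest, and let $A_1,\dots,A_N$ be sets of at most $s$ vertices each,
where $N\ge 2s$. There are a set $S$ of at most $2s^2$ vertices, a coloring of the
components of $T\setminus S$ in red and blue, and disjoint sets
$R,B\subset\{1,\dots,N\}$, such that
\begin{enumerate}
\item $A_i\setminus S$ is red for $i\in R$, and blue for $i\in B$;
\item $\#R$ and $\#B$ are both at least $N/(2\cdot 4^s)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Give each vertex $v$ the weight $\#\{i:v\in A_i\}$, so that the total weight is at most
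$sN$. Put $\tau=N/2s\ge1$, and choose a root in each tree of $T$.

If some tree has weight greater than $\tau$, take a vertex $v$ as far as possible from
the root such that $v$ and its descendants have total weight greater than $\tau$. Put
$v$ in $S$. The subtrees hanging from $v$ have weight at most $\tau$. Set them aside and
repeat with what is left. Each step uses up weight greater than $\tau$. So the process
ends with $\#S\le sN/\tau=2s^2$, and with all components of $T\setminus S$ of weight at
most $\tau$.

Let $e_i$ be the set of components of $T\setminus S$ which meet $A_i$. If there are none,
let $e_i$ consist of one new symbol, used only for this $i$. Then $1\le\#e_i\le s$, and
each component or symbol belongs to at most $\tau$ of the $e_j$. So each $e_i$ meets at
most $s\tau=N/2$ of the $e_j$. There are thus at least $N^2/2$ ordered pairs $(i,j)$ with
$e_i\cap e_j=\emptyset$.

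Color the components and the symbols independently and uniformly at random. Let $R$ be
the set of $i$ with $e_i$ entirely red, and $B$ the set of $i$ with $e_i$ entirely blue.
These sets are disjoint. Each of the pairs above lies in $R\times B$ with probability at
least $4^{-s}$. Hence some coloring has $\#R\cdot\#B\ge N^2/(2\cdot4^s)$. As
$\#R,\#B\le N$, this proves (2).
\end{proof}

\subsection{Proof of Theorem \ref{T:surface}}
Let $\pi:Y\to X$ be a sequence of point blow-ups over $\Sigma$ such that the strict
transforms $\tilde C_i$ are pairwise disjoint, and such that the total transform of
$\sum C_i$ has simple normal crossings along $E=\pi^{-1}(\Sigma)$. The dual graph $T$ of
$E$ is a forest. Each $\tilde C_i$ meets $E$ in at most $s$ points, all of them smooth
points of $E$. So the set $A_i$ of components of $E$ met by $\tilde C_i$ has at most $s$
elements.

Apply Lemma \ref{L:forest}. By the hypothesis on $N$,
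\[
 \#R,\ \#B\ \ge\ \rho+2s^2+s .
\]
Let $Z_R$ be the union of the red components of $E$ and of the $\tilde C_i$ with $i\in R$.
Define $Z_B$ in the same way. Then $Z_R\cap Z_B=\emptyset$.

For $I\subset\{1,\dots,N\}$, let $V_I$ be the space of flat divisors of the form
\[
 \pi^*\Big(\sum_{i\in I}a_iC_i\Big),\qquad a_i\in\Q,
\]
which have coefficient zero along all the curves in $S$. Then
\begin{equation}\label{E:dim}
 \dim V_I\ \ge\ \#I-\rho-2s^2 .
\end{equation}
In particular $V_R$ and $V_B$ have dimension at least $s$.

Every $a\in V_R$ is supported on $Z_R$. Indeed, write $a=a'+a''$ with $a'$ supported on
$Z_R$ and $a''$ supported on the blue components of $E$. Then
$0=a\cdot a''=(a'')^2$, and $a''=0$ because $E$ is negative definite. Likewise every
element of $V_B$ is supported on $Z_B$.

Proposition \ref{P:key} now gives a fibration $f:Y\to\Gamma$ such that all of $V_R$, and
some nonzero element of $V_B$, are pulled back from divisors of degree zero on $\Gamma$.
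An $r$-dimensional space of divisors of degree zero, with $r\geq1$, involves at least
$r+1$ points. So $Z_R$ contains at least $s+1$ entire fibers, and $Z_B$ contains at least
one.

Suppose that some $\tilde C_j$ is not vertical. It meets each of the $s+1$ fibers
contained in $Z_R$, and it is a component of none of them. As it is disjoint from the
other $\tilde C_i$, it meets these fibers only at points of $E$. This gives $s+1$ points
in $\tilde C_j\cap E$, a contradiction. So all the $\tilde C_j$ are vertical.

A red or blue component of $E$ is disjoint from $Z_B$ or from $Z_R$, hence from a fiber.
So it is vertical too. Therefore every element of $V_{\{1,\dots,N\}}$ is vertical, and is
pulled back from a divisor of degree zero. By \eqref{E:dim}, at least $N-\rho-2s^2+1$
fibers are contained in $E\cup\bigcup\tilde C_i$. None of them is contained in $E$, which
is negative definite. The restriction of $f$ to $Y\setminus E=X\setminus\Sigma$ has the
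required properties. \qed

\begin{cor}\label{C:open}
Let $U$ be an open subset of a smooth projective surface $X$ with Picard number $\rho$,
and let $s\ge1$. Let $\cD$ be a finite or infinite family of at least
$2\cdot4^s(\rho+2s^2+s)$ pairwise disjoint curves in $U$, each with at most $s$
punctures. Then there is a nonconstant morphism $f:U\to\Gamma$ to a curve which is
constant on every member of $\cD$, and which has at least $s+1$ nonempty fibers that are
unions of members of $\cD$.
\end{cor}

\begin{proof}
Apply Theorem \ref{T:surface} to the closures of $2\cdot4^s(\rho+2s^2+s)$ of the curves.
Their intersection points lie outside $U$. We obtain a morphism $f$ on $U$, and $s+1$
points of $\Gamma$ whose fibers are unions of the chosen curves. On any other member $D$
of $\cD$, the map $f$ omits these $s+1$ values. If $f|_D$ were nonconstant, its extension
to the completed normalization of $D$ would take each of them at a puncture. This is
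impossible.
\end{proof}

\section{Hypersurfaces of bounded toric rank}\label{S:higher}

Throughout this section $U$ is a smooth complex quasi-projective variety of dimension
$n\ge2$. We fix a smooth projective compactification $X$ of $U$, with Picard number
$\rho$, and a very ample divisor $H$ on $X$. Degrees are taken with respect to $H$, and
closures in $X$ are denoted by a bar.

\subsection{A bound for the degree}
The next proposition combines Lemma \ref{L:vanish} with Jouanolou's device of dividing
two proportional closed forms \cite{JouanolouPfaff}. When the forms are logarithmic
derivatives of units, it is related to the structure theorem for anomalous subvarieties
of tori \cite{BMZ}.

\begin{prop}\label{P:degree}
Let $D_1,\dots,D_m$ be distinct irreducible hypersurfaces of $U$, where $m=\rho+t+2$.
The irreducible hypersurfaces $D\subset U$ which are disjoint from $D_1,\dots,D_m$ and
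satisfy $t(D)\le t$ have closures of bounded degree.
\end{prop}

\begin{proof}
Put $P=\bar D_1+\dots+\bar D_m$, and let $\mathcal V$ be the space of flat $\R$-divisors
supported on $P$. Then $\dim\mathcal V\ge t+2$, and $\omega_a\in H^0(X,\Omega^1_X(P))$
for every $a\in\mathcal V$.

Given $D$, choose $D'\subset V$ as in Definition \ref{D:toric}, in such a way that
$D'\to D$ extends to a morphism $\nu:V\to X$. For $a\in\mathcal V$ the divisor $\nu^*a$ is
flat and is supported on $V\setminus D'$. So the kernel of $a\mapsto\nu^*a$ contains two
independent divisors $a$ and $b$. By Lemma \ref{L:vanish}, $\omega_a$ and $\omega_b$ are
conormal to $D$ at its general point. They are independent over $\C$, because their
residues are independent real vectors.

We claim that $\bar D$ lies in the zero locus of a nonzero section of the vector bundle
\[
 \mathcal E=\Omega^1_X(P)\oplus\Omega^2_X(2P).
\]
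If $\omega_a\wedge\omega_b\ne0$, this form is such a section. If $\omega_b$ vanishes along
$\bar D$, we can take $\omega_b$. In the remaining case $\omega_a=h\,\omega_b$ for a
rational function $h$ which is regular at the general point of $D$. Both forms are
closed, so $dh\wedge\omega_b=0$. Hence $dh$ is conormal to $D$, and $h$ takes a constant
value $c$ on $D$. The nonzero form $\omega_a-c\,\omega_b$ then vanishes along $\bar D$.
This proves the claim.

The bundle $\mathcal E$ does not depend on $D$, and it embeds in a direct sum of copies
of $\mathcal O_X(lH)$ for some $l$. So $\bar D$ is a component of a member of $|lH|$, and
its degree is at most $lH^n$.
\end{proof}

\subsection{Proof of Theorem \ref{T:higher}}
By Proposition \ref{P:degree} the divisors $\bar D_i$ have bounded degree. So they define
infinitely many points of a scheme of finite type parametrizing effective divisors on
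$X$. This scheme therefore contains an irreducible subvariety $T$ of positive dimension
in which the points $[\bar D_j]$, for $j$ in some infinite set $J$, are Zariski dense.
Write $\Delta_\tau$ for the divisor corresponding to $\tau\in T$. After replacing $T$ by
an open subset containing these points, we may assume that every $\Delta_\tau$ is
reduced, irreducible and meets $U$.

We claim that $\Delta_\tau\cap\Delta_{\tau'}\cap U=\emptyset$ whenever $\tau\ne\tau'$.
Consider
\[
 \mathcal I=\{(\tau,\tau',x)\in T\times T\times U\ :\ \tau\ne\tau',\
 x\in\Delta_\tau\cap\Delta_{\tau'}\}.
\]
It is locally cut out by two equations, so each of its components has dimension at least
$2\dim T+n-2$. Its fibers over $T\times T$ have dimension at most $n-2$. If $\mathcal I$
were nonempty, its image would thus contain a dense open subset of $T\times T$. That
subset would contain a pair $([\bar D_j],[\bar D_{j'}])$ with $j\ne j'$, contrary to the
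disjointness of the $D_i$. This proves the claim.

Choose a smooth irreducible locally closed curve $\Gamma^\circ\subset T$, with smooth
completion $\Gamma$. Let $G\subset\Gamma\times U$ be the closure of
$\{(\tau,x):\tau\in\Gamma^\circ,\ x\in\Delta_\tau\cap U\}$. It is irreducible of dimension
$n$. The projection $G\to U$ is proper, and by the claim it is birational. The claim also
shows that no fiber of this projection is the whole of $\Gamma$, so the fibers are
finite. By Zariski's main theorem $G\to U$ is an isomorphism. Hence $G$ is the graph of
a morphism $f:U\to\Gamma$ with $f^{-1}(\tau)=\Delta_\tau\cap U$ for $\tau\in\Gamma^\circ$.

A morphism from an irreducible variety to $\Gamma$ which omits infinitely many values is
constant. For $j\in J$, the hypersurface $D_j$ is disjoint from all but at most one of
the fibers over $\Gamma^\circ$. So $f$ is constant on $D_j$. Only finitely many
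hypersurfaces lie over $\Gamma\setminus\Gamma^\circ$, and therefore infinitely many $D_j$
are entire fibers. Every $D_i$ is disjoint from infinitely many of these fibers, so $f$
is constant on it. For the same reason as before, all but finitely many $D_i$ are entire
fibers. \qed

\subsection{Wandering hypersurfaces}
The hypothesis of Theorem \ref{T:higher} is automatic when the hypersurfaces are
isomorphic to one another. This has the following consequence.

\begin{cor}\label{C:auto}
Let $g$ be an automorphism of $U$, and let $D\subset U$ be an irreducible hypersurface
with $g^m(D)\cap D=\emptyset$ for all $m\ge1$. Then there are a nonconstant morphism
$f:U\to\Gamma$ to a smooth projective curve, constant on $D$, and an automorphism
$\gamma$ of $\Gamma$ of infinite order, such that $f\circ g=\gamma\circ f$.
\end{cor}

\begin{proof}
The hypersurfaces $g^m(D)$, $m\in\mathbb Z$, are pairwise disjoint and have the same
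toric rank. Let $f$ be given by Theorem \ref{T:higher}, and let $z$ be a nonconstant
rational function on $\Gamma$. The rational form
$d(z\circ f)\wedge d(z\circ f\circ g)$ vanishes along all but finitely many of the
$g^m(D)$, so it is zero. As the general fiber of $f$ is irreducible,
$f\circ g=\gamma\circ f$ for some endomorphism $\gamma$ of $\Gamma$. The same argument for
$g^{-1}$ shows that $\gamma$ is invertible. The orbit of the point $f(D)$ is infinite,
so $\gamma$ has infinite order.
\end{proof}

Unlike Theorem \ref{T:surface}, Theorem \ref{T:higher} gives no explicit bound on the
number of hypersurfaces, and its proof needs characteristic zero. Its hypothesis cannot
be replaced by smoothness and rationality in any dimension: multiplying the curves of
Theorem \ref{T:rational} for $k=\overline{\Q}$ by $\A^{n-2}$ gives infinitely many
pairwise disjoint smooth rational hypersurfaces of $\C^n$, and only finitely many of them
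lie in the fibers of any given nonconstant map to a curve.

\end{document}
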